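\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\def\e{\epsilon}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{An explicit counterexample to a question of Milman and to its strengthening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gowers and Wyczesany showed that in every sufficiently high dimension there is a
strongly 2-Euclidean normed space in which no 2-dimensional subspace is both
strongly $(1+\e)$-Euclidean and strongly $(1+\e)$-complemented, with $\e>0$
independent of the dimension. We give a short proof that uses an explicit Orlicz
norm and elementary calculus. It works in every dimension, with $\e=10^{-12}$.
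A small addition to the argument shows that the same norm also answers Milman's
original question in the negative.
\end{abstract}

\section{Introduction}

Dvoretzky's theorem \cite{D} guarantees that a normed space of large dimension
has almost Euclidean subspaces of large dimension, and Milman's proof of it
\cite{M} finds such subspaces by choosing them at random. Neither argument
provides a projection of norm close to 1 onto the subspace.

A $k$-dimensional normed space is \emph{$\alpha$-Euclidean} if its Banach--Mazur
distance from $\ell_2^k$ is at most $\alpha$, and a subspace is
\emph{$\alpha$-complemented} if it is the range of a projection of norm at most
$\alpha$. Milman asked (see \cite{GW}) whether a good projection can be found
when the whole space is within a bounded distance of a Euclidean space.

\begin{question}\label{milman}
Fix $k\in\N$, $C>1$ and $\e>0$. Must a $C$-Euclidean space of large enough
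dimension contain a $(1+\e)$-Euclidean, $(1+\e)$-complemented subspace of
dimension $k$?
\end{question}

Gowers and Wyczesany \cite{GW} studied a version of this question in which
everything is measured against the standard inner product $\ip{\cdot,\cdot}$ on
$\R^n$ and its norm $|\cdot|$. In their terminology, a subspace $Y$ of
$X=(\R^n,\|\cdot\|)$, possibly $X$ itself, is \emph{strongly $\alpha$-Euclidean}
if for some $\tau>0$ we have $\tau|y|\le\|y\|\le\alpha\tau|y|$ throughout $Y$.
It is \emph{strongly $\alpha$-complemented} if the orthogonal projection $P_Y$
satisfies $\|P_Yx\|\le\alpha\|x\|$ for all $x\in X$. Our purpose is to give a
simple proof of their theorem, in the following form.

\begin{theorem}\label{main}
Let $\e=10^{-12}$. For every $n\ge2$ there is a strongly $\sqrt3$-Euclidean space
$X=(\R^n,\|\cdot\|)$ in which no 2-dimensional subspace is both strongly
$(1+\e)$-Euclidean and strongly $(1+\e)$-complemented.
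\end{theorem}

The norm in \cite{GW} is the sum of a random Euclidean norm and a multiple of the
$\ell_1$ norm. The proof there combines volume estimates with a three-case
analysis of the sign patterns that occur in a plane, and in the arXiv version it
yields a strongly 2-Euclidean space with $\e=2^{-1017}$. We know of no other
proof in the literature. The proof below needs no random choice, no nets and no
division into cases.

We keep two ideas from \cite{GW}: the hypotheses on a plane force support
functionals to be almost radial, and it is useful to write the coordinates of a
circle as sinusoids and average over the angle. What changes is the norm, whose
support functionals are obtained by applying to each coordinate a function that
is far from linear at every scale. Such functions have been used before. The
closest precedent is the self-similar staircase that Gowers and Wyczesany
\cite{GWtennis} apply coordinatewise to construct topological subspheres with a
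neighbourhood that contains no great circle. Our function is built from the
imaginary part of $t^{1+i}$, a power of the kind used by Kalton \cite{K} to
construct twisted Hilbert spaces. Oscillating Orlicz functions were used by
Lindenstrauss and Tzafriri to exclude complemented copies of $\ell_p$ (see
\cite[Chapter 4]{LT}). In the isometric theory, Randrianantoanina \cite{R2}
described the 1-complemented subspaces of $\ell_M$ for sufficiently smooth $M$,
essentially under the condition that $M''$ has no finite non-zero limit at 0.
We do not use any result from these works.

Theorem \ref{main} is proved in Sections \ref{norm}--\ref{circle}. In Section
\ref{original}, which is not needed for that proof, we show that the answer to
Question \ref{milman} is also negative. That question was left open in
\cite{GW}, and as far as we know it has not been answered since.

\section{The norm and an observation about its support functionals}\label{norm}

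Let
\[
\psi(t)=t\,(2+\sin\log|t|),\qquad \psi(0)=0 .
\]
This function is odd and continuous. For $t\ne0$ we have $1\le\psi(t)/t\le3$, and
$\psi'(t)=2+\sin\log|t|+\cos\log|t|$ lies between 0 and 4. Thus $\psi$ is
increasing and 4-Lipschitz. For $x\in\R^n$ put
\[
F(x)=\sum_{j=1}^n\int_0^{x_j}\psi(t)\,dt .
\]
Then $F$ is even and convex, its gradient at $x$ is the vector
$\psi(x)=(\psi(x_1),\dots,\psi(x_n))$, and for all $x,z\in\R^n$ we have
\begin{equation}\label{taylor}
0\le F(x+z)-F(x)-\ip{\psi(x),z}\le2|z|^2 .
\end{equation}
We let $X=(\R^n,\|\cdot\|)$ be the space with unit ball $\{x:F(x)\le1/2\}$.
Since $|x|^2\le 2F(x)\le3|x|^2$, we have
\[
|x|\le\|x\|\le\sqrt3\,|x| ,
\]
so $X$ is strongly $\sqrt3$-Euclidean.

Our observation is that if a point almost minimizes the norm on an affine
hyperplane, then the gradient there is almost normal to the hyperplane. The proof
is one step of gradient descent.

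\begin{lemma}\label{descent}
Let $0<\delta<1$, let $H$ be a subspace of $\R^n$, and let $\|y\|\le1$. Suppose
that $\|y+z\|\ge1-\delta$ for every $z\in H$. Then the orthogonal projection $w$
of $\psi(y)$ onto $H$ satisfies $|w|^2\le24\delta$.
\end{lemma}

\begin{proof}
Let $x=y-w/4$. Since $\ip{\psi(y),w}=|w|^2$, the upper bound in \eqref{taylor}
gives
\[
F(x)\le \tfrac12-\tfrac18|w|^2 .
\]
Hence $\|x\|\le1$, while $\|x\|\ge1-\delta$ by hypothesis. The vector $u=x/\|x\|$
satisfies $F(u)=1/2$ and $0\le\ip{\psi(u),u}\le3|u|^2\le3$, so the lower bound in
\eqref{taylor} gives
\[
F(x)\ge F(u)-(1-\|x\|)\ip{\psi(u),u}\ge\tfrac12-3\delta .
\]
Comparing the two estimates proves the lemma.
\end{proof}

\section{Plan of the proof and a one-dimensional lemma}\label{plan}

Suppose that a plane $Y$ has both the properties in Theorem \ref{main}, and let
$y(\theta)$ run round a suitable circle in $Y$. The contradiction will come from
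the following three facts.
\begin{enumerate}
\item By Lemma \ref{descent}, $\psi(y(\theta))$ is close to
$\lambda(\theta)y(\theta)$, where $\lambda$ is a scalar function with bounded
derivative.
\item Each coordinate $y_j(\theta)$ passes through zero, and on a short interval
next to that zero $\lambda$ is almost constant.
\item However short the interval, $\psi(y_j(\theta))$ is not close on it to a
constant multiple of $y_j(\theta)$.
\end{enumerate}
The next lemma makes the third fact precise. Its lower bound is proportional to
$r$, and this is why it will not matter how $Y$ is spread over the coordinates.

\begin{lemma}\label{nonlinear}
For all $r\ge0$, $h>0$ and $b\in\R$,
\[
\Big(\int_0^h\big(\psi(rt)-bt\big)^2\,dt\Big)^{1/2}\ge\frac{r\,h^{3/2}}{20}.
\]
\end{lemma}

\begin{proof}
We may assume that $r>0$. Put $\alpha=\log(rh)$ and $\beta=b/r-2$. The
substitution $t=hs$ turns the integral into
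\[
\frac{r^2h^3}{3}\int_0^1
\big(\sin\alpha\,\cos\log s+\cos\alpha\,\sin\log s-\beta\big)^2\,3s^2\,ds .
\]
Regard $3s^2$ as a probability density on $[0,1]$. The last integral is at least
the variance of $\sin\alpha\,\cos\log s+\cos\alpha\,\sin\log s$, and hence at
least the smaller eigenvalue of the covariance matrix of
$(\cos\log s,\sin\log s)$. That eigenvalue is a positive absolute constant,
because $1$, $\cos\log s$ and $\sin\log s$ are linearly independent.

To get a numerical value, use the formula $\E s^{ik}=3/(3+ik)$ with $k=1,2$. It
shows that the covariance matrix is
\[
\frac1{13}\begin{pmatrix}11&-3\\-3&2\end{pmatrix}
-\frac1{100}\begin{pmatrix}81&-27\\-27&9\end{pmatrix}
=\frac1{1300}\begin{pmatrix}47&51\\51&83\end{pmatrix}.
\]
The determinant is $1/1300$ and the trace is $1/10$, so both eigenvalues are at
least $1/130$. Since $3\cdot130<20^2$, the lemma follows.
\end{proof}

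\section{The gradient cannot be almost radial all the way round a circle}
\label{circle}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $Y\subset X$ is 2-dimensional, strongly $(1+\e)$-Euclidean and
strongly $(1+\e)$-complemented. Let $\rho$ be the largest radius for which the
circle $\{y\in Y:|y|=\rho\}$ lies in the unit ball of $X$. Then $\rho^2\ge1/3$.
Some point of this circle has norm 1, so every $x\in Y$ with $|x|\ge\rho$
satisfies $\|x\|\ge(1+\e)^{-1}$.

Parametrize the circle as $y(\theta)=u\cos\theta+v\sin\theta$, where $u$ and $v$
are orthogonal and $|u|=|v|=\rho$. With $r_j=(u_j^2+v_j^2)^{1/2}$ and suitable
angles $\theta_j$, we have
\[
y_j(\theta)=r_j\sin(\theta-\theta_j),\qquad \sum_jr_j^2=2\rho^2\ge\frac23 .
\]
The component of $\psi(y(\theta))$ orthogonal to $y(\theta)$ is
\[
w(\theta)=\psi(y(\theta))-\lambda(\theta)y(\theta),\quad\text{where}\quad
\lambda(\theta)=2+\rho^{-2}\sum_jy_j(\theta)^2\sin\log|y_j(\theta)|
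\]
and terms with $y_j(\theta)=0$ are read as 0. Write
$W_j=\big(\int_0^{2\pi}w_j(\theta)^2\,d\theta\big)^{1/2}$. We shall bound
$\sum_jW_j^2$ from above and from below.

\medskip\noindent\emph{The upper bound.}
If $y$ is on the circle and $z\perp y$, then $P_Yz\perp y$, so
$|P_Y(y+z)|\ge\rho$. Therefore
\[
\|y+z\|\ge(1+\e)^{-1}\|P_Y(y+z)\|\ge(1+\e)^{-2}\ge1-2\e .
\]
Lemma \ref{descent} with $H=y^\perp$ now gives $|w(\theta)|^2\le48\e$ for every
$\theta$, and hence
\begin{equation}\label{upper}
\sum_jW_j^2\le96\pi\e<4\cdot10^{-10}.
\end{equation}

\medskip\noindent\emph{The lower bound.}
The derivative of $t^2\sin\log|t|$ has modulus at most $\sqrt5\,|t|$, so by the
Cauchy--Schwarz inequality $|\lambda'|\le\sqrt5\,\rho^{-2}|y|\,|y'|=\sqrt5$.
Fix $j$, let $0<h\le1$, and for $t\in[0,h]$ put $\theta=\theta_j+\arcsin t$. Then
$y_j(\theta)=r_jt$ and
$|\lambda(\theta)-\lambda(\theta_j)|\le\sqrt5\,\pi t/2\le4t$, so
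\[
\big|\psi(r_jt)-\lambda(\theta_j)r_jt\big|
\le\big|w_j(\theta_j+\arcsin t)\big|+4r_jt^2 .
\]
Take norms in $L_2[0,h]$. Lemma \ref{nonlinear} applies to the left-hand side.
The first term on the right has norm at most $W_j$, because
$0\le dt/d\theta\le1$, and the second has norm $4r_jh^{5/2}/\sqrt5$. Thus
\[
\frac{r_jh^{3/2}}{20}\le W_j+2r_jh^{5/2}.
\]
Choosing $h=1/100$, we find that $W_j\ge3\cdot10^{-5}\,r_j$ for every $j$.
Consequently $\sum_jW_j^2\ge6\cdot10^{-10}$, which contradicts \eqref{upper}.
\end{proof}

\section{The same norm answers Milman's question}\label{original}

\begin{theorem}\label{full}
Let $\e=10^{-20}$ and $n\ge2$. Then no 2-dimensional subspace of the space $X$ of
Section \ref{norm} is both $(1+\e)$-Euclidean and $(1+\e)$-complemented.
\end{theorem}

The circle is now replaced by an ellipse $y(\theta)$, and the radial direction by
a second ellipse $f(\theta)$ of almost norming functionals. (For a description of
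1-complemented isometric copies of $\ell_2^2$ by norming functionals, see
\cite{R1}.) The one new difficulty is that $f_j$ need not vanish where $y_j$ does,
and we deal with it by using one more derivative of $\lambda$.

\begin{proof}
Suppose that $Y$ is such a subspace. Choose a projection $P$ onto $Y$ with
$\|P\|\le1+\e$, and an isomorphism $T:\ell_2^2\to Y$ with $\|T\|=1$ and
$\|T^{-1}\|\le1+\e$. Let $e(\theta)=(\cos\theta,\sin\theta)$, and define vectors in
$\R^n$ by
\[
y(\theta)=Te(\theta),\qquad f(\theta)=(T^{-1}P)^*e(\theta).
\]
For each $\theta$ we have $\|y\|\le1$, $\ip{f,y}=1$, and
$\ip{f,x}\le(1+\e)^2\|x\|$ for all $x$. It follows that
$|f|\le\sqrt3(1+\e)^2\le2$ and $1/2\le|y|\le1$. We can therefore write
\[
y_j(\theta)=r_j\sin(\theta-\theta_j),\qquad f_j(\theta)=R_j\sin(\theta-\phi_j),
\]
with $r_j,R_j\ge0$, $\sum_jr_j^2\ge1/2$ and $\sum_jR_j^2\le8$. This time we set
\[
\lambda=\ip{\psi(y),y},\qquad w=\psi(y)-\lambda f,\qquad
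W_j=\Big(\int_0^{2\pi}w_j(\theta)^2\,d\theta\Big)^{1/2}.
\]

\medskip\noindent\emph{The upper bound.}
If $z\perp f$, then $\ip{f,y+z}=1$, so $\|y+z\|\ge1-2\e$. By Lemma \ref{descent}
with $H=f^\perp$, we have $\psi(y)=\mu f+\tilde w$ for some scalar $\mu$ and some
vector $\tilde w$ with $|\tilde w|^2\le48\e$. Then $\lambda=\mu+\ip{\tilde w,y}$,
so $w=\tilde w-\ip{\tilde w,y}f$ and $|w|\le3|\tilde w|$. Hence
\begin{equation}\label{upper2}
\Big(\sum_jW_j^2\Big)^{1/2}\le3\sqrt{96\pi\e}\le60\sqrt\e .
\end{equation}

\medskip\noindent\emph{The lower bound.}
We have $\lambda=\sum_jN(y_j)$, where $N(t)=t\psi(t)$. The function $N$ is
continuously differentiable with $|N'(t)|\le8|t|$, and for $t\ne0$,
\[
|N''(t)|=\big|4+\sin\log|t|+3\cos\log|t|\big|\le8 .
\]
Since $y'(\theta)=y(\theta+\pi/2)$ and $y''=-y$, it follows that $\lambda$ is
continuously differentiable, that $|\lambda|\le3$ and $|\lambda'|\le8$, and that
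$|\lambda''|\le16$ at all but finitely many points of the circle. Therefore
$|(\lambda f_j)'|\le11R_j$ and, away from those points,
$|(\lambda f_j)''|\le35R_j$.

Fix $j$ and let $0<h\le1/10$. By the chain rule, the function
$q(t)=(\lambda f_j)(\theta_j+\arcsin t)$ has a $40R_j$-Lipschitz derivative on
$[-h,h]$. Taylor's theorem therefore gives
\[
\big|\psi(r_jt)-q'(0)t-q(0)\big|
\le\big|w_j(\theta_j+\arcsin t)\big|+20R_jt^2\qquad(|t|\le h).
\]
Take norms in $L_2[-h,h]$. The function $\psi(r_jt)-q'(0)t$ is odd, so subtracting
the constant $q(0)$ does not decrease its norm. Lemma \ref{nonlinear} thus yields
\[
\frac{r_jh^{3/2}}{20}\le W_j+13R_jh^{5/2}.
\]
Now take $\ell_2$ norms over $j$ and use \eqref{upper2}, to obtain
\[
\frac{h^{3/2}}{30}\le60\sqrt\e+40h^{5/2}.
\]
When $h=10^{-4}$ the left-hand side exceeds $3\cdot10^{-8}$ and the right-hand
side equals $10^{-8}$, which is a contradiction.
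\end{proof}

Finally, the constant $\sqrt3$ can be replaced by any $C>1$, at the price of a
smaller $\e$. For $0<\eta\le1$, the function $t(2+\eta\sin\log|t|)$ defines a
strongly $\sqrt{(2+\eta)/(2-\eta)}$-Euclidean space. The lower bound in Lemma
\ref{nonlinear} is multiplied by $\eta$ and the other estimates on $\psi$, $N$ and
$\lambda$ remain true, so both proofs go through with $\eta h$ in place of $h$ and
$\eta^5\e$ in place of $\e$.

\end{document}
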